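\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremm}{Theorem}
\newtheorem{corollaryy}[theoremm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\d{\,{\rm d}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\A{{\mathcal A}}
\def\G{{\mathcal G}}
\def\F{{\mathcal F}}
\def\M{{\mathcal M}}
\def\Lc{{\mathcal L}}
\def\one{{\mathbf 1}}
\def\ml{\mu^{\rm loop}}
\DeclareMathOperator{\dist}{dist}
\def\diams{\smallskip\noindent$\diamond$ }

\title{Winding and multiplicative chaos of Brownian motions and loop soups}
\author{Claude}
\date{Autonomous unpublished manuscript}

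\begin{document}
\begin{abstract}
We weight the set of points around which a planar Brownian motion winds exactly $n$ times by the $a$-th power of the distance to the trajectory. For every $a\in(0,2)$, we prove that the resulting measure, once rescaled, converges almost surely to the Brownian multiplicative chaos of thickness $a$. Joint winding sets converge to intersections of these measures. For the Brownian loop soup of any intensity, we prove that the high level sets of the winding field converge to the multiplicative chaos of the soup, and that a real exponential of the field converges to the Laplace transform of the chaos in the thickness parameter.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

In \cite{Werner}, W.~Werner determined the size of the sets
\[\A^X_n=\{z\in\R^2:\theta_X(z)=n\},\]
where $\theta_X(z)$ is the index around $z$ of a planar Brownian trajectory $X$, closed by a line segment. When $X$ has unit duration, their area is equivalent in $L^2$ to $\frac1{2\pi n^2}$. I.~Sauzedde then found where these points lie. He proved that the normalised Lebesgue measure on $\{\theta_X\ge n\}$ converges almost surely to the occupation measure of $X$ \cite{LAWA,BWE}, and that the joint winding sets of two independent trajectories converge to their intersection measure \cite{WI}. Almost sure asymptotics at a single level are the subject of the recent preprint \cite{Single}.

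One of the goals put forward in the introduction of \cite{WI} is to use these sets to connect two objects built from the Brownian loop soup. The first is the winding field \cite{CGK,BCL,LeJan}. The second is the multiplicative chaos of \cite{ABJL}, which extends the Brownian multiplicative chaos of \cite{BBK,AHS,Jego1}. The limits above do not reach it, since they are carried by ordinary points of the trajectories. The chaos of thickness $a\in(0,2)$ is carried by points of infinite multiplicity, and has dimension $2-a$.

In this paper we establish the connection, for single trajectories, for their intersections, and for loop soups. Most points of $\A_n^X$ are exponentially close to $X$. We show that the chaos describes the exceptional ones, which lie at distance about $e^{-\pi\sqrt{2n/a}}$.

Here are the precise statements. Let $D$ be a bounded Jordan domain with analytic boundary. Brownian motions start in $D$ and are stopped when they leave it. We write $D^*$ for $D$ minus their starting points, and $D^*=D$ for the loop soup. Convergence of measures is always tested against continuous functions with compact support in $D^*$.

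Let $X_1,\dots,X_d$ be independent Brownian motions, and let $\Delta(z)$ be the distance from $z$ to the union of their ranges. Let $\M^X_a$ be the Brownian multiplicative chaos of $X$, and let $\bigcap_l\M^{X_l}_{a_l}$ be the intersection of such measures, normalised as in \cite{Jego2}. Their characterisation is recalled in Section \ref{sec:chaos}.

\begin{theoremm}\label{th:path}
Let $a_1,\dots,a_d>0$, with $a=a_1+\dots+a_d<2$. Let $n_1,\dots,n_d$ be integer-valued functions of $n$, with sum $n$, such that $n_l=na_l/a+O(n^{3/4})$. Then, almost surely and in $L^1$,
\[
\frac{(n/a)^d\,e^{2\pi\sqrt{2an}}}{\pi(2an)^{1/4}}\ \Delta(z)^a\ \one_{\{\theta_{X_1}(z)=n_1,\dots,\theta_{X_d}(z)=n_d\}}\d z\ \underset{n\to\infty}{\longrightarrow}\ \bigcap_{l=1}^d\M_{a_l}^{X_l}.
\]
\end{theoremm}

For $d=1$, this constructs the Brownian multiplicative chaos, in the whole subcritical range, without any local time or crossing number. The occupation and intersection measures of \cite{BWE,WI} correspond to the endpoint $a=0$. The other endpoint gives the depth of the winding sets.

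\begin{corollaryy}\label{coro:radius}
Let $r_n=\sup\{\dist(z,X):z\in\A_n^X\}$. Almost surely, $\log r_n\sim-\pi\sqrt n$.
\end{corollaryy}

Let now $\Lc$ be a Brownian loop soup in $D$ \cite{LW}. It is a Poisson process of oriented unrooted loops with intensity $\lambda\ml$, where $\lambda>0$ and
\[\ml=\int_D\d z\int_0^\infty\frac{\d T}{T}\,p_D(T,z,z)\,\P^{z,z}_T.\]
Here $p_D$ is the Dirichlet heat kernel and $\P^{z,z}_T$ is the law of the bridge in $D$. Let $\M_a^\Lc$ be the multiplicative chaos of $\Lc$, normalised as in \cite{ABJL}.

For $z\in D$, let $\phi_z$ be the conformal map from $D$ to the unit disc with $\phi_z(z)=0$ and $\phi_z'(z)=1/R_z>0$. The set $O_\epsilon(z)=\{y:R_z|\phi_z(y)|\le\epsilon\}$ is, up to an error of order $\epsilon^2$, the disc of radius $\epsilon$ around $z$. We regularise the winding field by discarding the loops which meet it:
\[\theta_\epsilon(z)=\sum_{\gamma\in\Lc:\ \gamma\cap O_\epsilon(z)=\emptyset}\theta_\gamma(z).\]

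\begin{theoremm}\label{th:soup}
Let $\lambda>0$, $a\in(0,2)$ and $\epsilon_n=e^{-\pi\sqrt{2n/a}}$. Then, almost surely and in $L^p$ for all $p\in[1,2/a)$,
\[
\frac{|\log\epsilon_n|^{2-\lambda}}{2\pi^2\,\epsilon_n^{a}}\ \one_{\{\theta_{\epsilon_n}(z)=n\}}\d z\ \underset{n\to\infty}{\longrightarrow}\ 2^\lambda\M_a^\Lc.
\]
\end{theoremm}

\begin{theoremm}\label{th:exp}
Let $\lambda>0$ and $b\in\R$. Then, in probability,
\[
\frac1{|\log\epsilon|^{\lambda}}\exp\Big(\frac{2\pi^2\,\theta_\epsilon(z)}{|\log\epsilon|+b}\Big)\d z\ \underset{\epsilon\to0}{\longrightarrow}\ 2^\lambda\int_0^2e^{-ab}\M_a^\Lc\d a.
\]
\end{theoremm}

For $\lambda=\frac12$, \cite[Theorem 1.5]{ABJL} identifies $\M_a^\Lc$ with $(2\pi a)^{-1/2}\cosh(\sqrt{2a}\,\Phi)$, where $\Phi$ is a Gaussian free field. The level sets of the winding field therefore converge to symmetrised Liouville measures. The limit in Theorem \ref{th:exp} is then $(2\pi)^{-1/2}\int_{-2}^2e^{-b\xi^2/2}e^{\xi\Phi}\d\xi$.

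Our cut-off is not that of \cite{CGK,BCL}, where loops of small diameter are removed. With that choice the winding keeps Cauchy tails, and has no real exponential moment. Euclidean discs can be used in place of $O_\epsilon(z)$, see Remark \ref{rem:euclid}. The links with Gaussian chaos obtained in \cite{CGPR,Maitra} concern a different field, the layering field. We do not treat the critical value $a=2$, nor random walks.

\vspace{0.2cm}
Several of our tools come from earlier work. The study of the winding around one point goes back to Spitzer \cite{Spitzer}, and it is well known that removing a neighbourhood of the point makes the tails exponential \cite{PY,RH,Belisle}. The density $M_s$ of Section \ref{sec:elim} is a variant of the martingale of A\"id\'ekon, Hu and Shi \cite{AHS}. Estimating moments under a rooted measure, conditioning on a coarse scale, and identifying a chaos by its rooted measure are ideas from the theory of cascades and of Gaussian chaos \cite{KP,Ber,Shamov}.

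\section{Notation and general strategy}

\subsection{The main estimate}
The configuration $\Gamma$ is either the family $(X_1,\dots,X_d)$, in which case we set $\lambda=0$, or the soup $\Lc$, in which case we set $d=1$. Curves are taken up to increasing reparametrisation. No information is lost: for all the Brownian curves below, the time parametrisation is recovered by counting successive exits from small discs.

We fix a compact set $\Lambda\subset D^*$. The constants $c,C$ may depend on the data and on the exponents fixed in each statement. They do not depend on $z\in\Lambda$, nor on the parameters $n,s,t$. Euclidean discs are written $B(z,r)$.

We set $t=\log(1/\epsilon)$. Let $E(z)$ be the event $\{\theta_X(z)=n,\ X\cap O_\epsilon(z)=\emptyset\}$ for one path $X$, and the event $\{\theta_\epsilon(z)=n\}$ for the soup. We define
\[
w(z)=\frac{t^{2-\lambda}}{2\pi^2}\,e^{2\pi^2n/t}\,\one_{E(z)},\qquad\alpha=\frac{2\pi^2n}{t^2}.
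\]
For $d$ paths and $\mathbf n=(n_1,\dots,n_d)$, the weight $w$ is the product of the $d$ individual weights, with the same $t$. In all cases, $\mu_{\mathbf n,t}=w(z)\d z$.

We fix a constant $C_0>0$, and we say that $(\mathbf n,t)$ is \emph{tuned} if $|2\pi^2n_l/t^2-a_l|\le C_0t^{-1/3}$ for every $l$. We write $\M$ for $\bigcap_l\M^{X_l}_{a_l}$ or for $2^\lambda\M_a^\Lc$, according to the case. The results of the introduction will be deduced from the following one.

\begin{theorem}\label{th:main}
Assume $a<2$, and let $f\geq 0$ be continuous and supported in $\Lambda$. For all tuned $(\mathbf n,t)$ with $t$ large enough,
\begin{equation}\label{eq:main}
\E\Big[\Big(|\mu_{\mathbf n,t}(f)-\M(f)|-t^{-1/4}\M(f)\Big)_+\Big]\le Ce^{-c\log^2t}.
\end{equation}
Moreover, for each $p\in[1,2/a)$, $\|\mu_{\mathbf n,t}(f)\|_p$ remains bounded as $t\to\infty$.
\end{theorem}

\subsection{The limiting measures}\label{sec:chaos}
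Let $G(y,z)=-\log|\phi_z(y)|$ be the Green function. Let $\P^{y,z}$ be the law of Brownian motion from $y$ conditioned to reach $z$ before leaving $D$, that is, the Doob transform by $G(\cdot,z)$. Let $\nu_z=\pi\int_0^\infty p_D(T,z,z)\P_T^{z,z}\d T$. The loop $\Xi^z_a$ is the concatenation of the atoms of a Poisson process with intensity $\one_{[0,a]}(u)\d u\otimes\nu_z$. We define a finite measure $\Q_z$ on configurations.
\begin{itemize}
\item For one path from $x$, concatenate a path with law $\P^{x,z}$, a loop $\Xi^z_a$, and a Brownian motion from $z$, all independent. Then $\Q_z$ is $R_z^aG(x,z)$ times the law of the result. For $d$ paths, take the product of these measures, with thicknesses $a_1,\dots,a_d$.
\item For the soup, let $(v_k)$ be a Poisson--Dirichlet partition of $[0,a]$ with parameter $\lambda$. Then $\Q_z$ is $R_z^aa^{\lambda-1}/\Gamma(\lambda)$ times the law of $\Lc\cup\{\Xi^z_{v_k},k\ge1\}$. The added loops are independent of $\Lc$, and independent of each other given $(v_k)$.
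\end{itemize}
The measure $\M$ satisfies
\begin{equation}\label{eq:palm}
\E\Big[\int F(z,\Gamma)\,\M({\rm d}z)\Big]=\int_D\Q_z[F(z,\cdot)]\d z.
\end{equation}
For paths, this holds for all measurable $F\ge0$, and it characterises $\M$ among the random measures which are functions of $\Gamma$. This is \cite[Section 1.4]{Jego2}, integrated over the exit points; see also \cite{BBK,AHS} for $d=1$.

For the soup, call $F$ \emph{admissible} if it is unchanged when the excursions of a loop away from $z$ are reordered. By \cite[Theorems 1.1 and 1.8]{ABJL}, \eqref{eq:palm} holds for admissible $F\geq 0$, and this characterises $\M$ among the random measures which are measurable with respect to the $\sigma$-field generated by admissible functions.

\subsection{Skeletons}
Let $U$ be a finite union of piecewise analytic Jordan domains, with disjoint closures contained in $D^*$. Let $K$ consist of one closed domain of the same kind inside each of them. A loop contained in $U$ is \emph{hidden}, and every other curve is \emph{visible}.

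A visible curve makes finitely many excursions in $U$ which meet $K$. The part of such an excursion which follows its first visit to $K$ is an \emph{inner piece}. The rest of the curve is made of \emph{outer arcs}. The \emph{skeleton} of $\Gamma$ records, for each visible curve, its sequence of outer arcs (in cyclic order for a loop). We use three elementary properties.
\begin{itemize}
\item[(C)] Restrict $N\ml$ to the loops with $N\ge1$ inner pieces, and root them at the beginning of a uniformly chosen inner piece. The resulting measure is
\[\int\bigotimes_{i\in\Z/N\Z}\big(\mathsf P_U(\xi_i,\xi_i')\otimes\mathsf P_{D\setminus K}(\xi'_i,\xi_{i+1})\big)\prod_i\d\xi_i\d\xi_i',\qquad\xi_i\in\partial K,\ \xi_i'\in\partial U.\]
Here $\mathsf P_W(\xi,\xi')\d\xi'$ is the law of Brownian motion from $\xi$, stopped when it leaves $W$, on the event that it leaves through $\d\xi'$. This standard form of the loop measure is obtained by placing the root at a uniform time of a uniform inner piece (see \cite{LW,Dub}).
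\item[(M)] Given the skeleton, the inner pieces are independent Brownian motions, stopped when they leave $U$ and conditioned on their endpoints. The hidden loops form an independent soup in $U$. This is the strong Markov property for paths, and it follows from (C) for loops.
\item[(L)] Suppose $O_\epsilon(z')$ does not meet the closure of some component of $U$. Then, the skeleton being given, $w(z')$ does not depend on the inner pieces and hidden loops of that component. Indeed, they avoid $O_\epsilon(z')$, and the argument around $z'$ is single-valued there.
\end{itemize}

Most of the time we use the following choice. Fix $z\in\Lambda$ and write $\phi_z=e^{-u+i\Theta}$. We call $u$ the \emph{depth}. Along a Brownian motion, $(u,\Theta)$ is a time-changed planar Brownian motion. For $s\ge s_0$, where $s_0$ is a large constant, let
\[U_{z,s}=\{u>s\},\qquad K_{z,s}=\{u\ge s+1\}.\]
Let $\G=\G_{z,s}$ be the $\sigma$-field generated by the corresponding skeleton, and set
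\[Z_s=Z_s(z)=\E[w(z)\,|\,\G_{z,s}].\]
By the Koebe distortion theorem, $U_{z,s}\subset B(z,Ce^{-s})$. We also have $O_\epsilon(z)=\{u\ge\tau\}$, with the notation
\[\tau=t+\log R_z,\qquad h=\tau-s,\qquad\beta_h=2\pi^2/h.\]

Write the variation of $\Theta$ along the inner piece $i$ as $Y_i=y_i+2\pi J_i$, with $y_i\in[0,2\pi)$ and $J_i\in\Z$. The angle $y_i$ is $\G$-measurable. For an unconditioned piece, $Y_i$ is a standard Cauchy variable, so that $y_i$ has the density $\bar P$ below. We set
\[
\bar P(y)=\sum_{j\in\Z}\frac1{\pi(1+(y+2\pi j)^2)},\qquad\kappa_i=\frac1{2\pi\bar P(y_i)}\in[c,C].
\]
Let $S_i$ be the event that the piece $i$ avoids $O_\epsilon(z)$, and define $S_\gamma$ in the same way for a curve $\gamma$. If $\gamma$ is visible and $h>1$, then $S_\gamma=\bigcap_{i\in\gamma}S_i$.

For a visible curve $\gamma$, let $N_\gamma$ be its number of inner pieces, and let $\Theta^o_\gamma$ be the sum of the variations of $\Theta$ along its outer arcs. Then
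\begin{equation}\label{eq:split}
\theta_\gamma(z)=\theta_\gamma^o+\sum_{i\in\gamma}J_i,\qquad2\pi\theta^o_\gamma=\Theta^o_\gamma+\sum_{i\in\gamma}y_i+O(1),
\end{equation}
where $\theta^o_\gamma$ is a $\G$-measurable integer. The term $O(1)$ vanishes for a loop. For a path it depends only on the endpoints: it comes from the closing segment and from the bounded single-valued function $\arg((y-z)/\phi_z(y))$. Finally, we measure the size of the skeleton by
\[L=\sum_{\gamma\text{ visible}}L_\gamma,\qquad L_\gamma=|\theta_\gamma^o|+N_\gamma.\]

\subsection{Outline}
In the coordinates $(u,\Theta)$, a path which realises $E(z)$ travels a distance of order $t^2$ along a strip of width about $t$. During this journey, it comes back from depths of order $t$ to depth $s$ at a rate of about $2\pi^2s/t^2$ per turn. After $n$ turns, the number of returns is approximately Poisson with mean $as$. This is the law of the number of excursions of $\Xi_a^z$ which reach depth $s$. Seen from a distance, $z$ thus looks like a point of thickness $a$.

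Section \ref{sec:exact} describes the windings which the skeleton does not see. In Section \ref{sec:lp}, we bound $Z_s$ in $L^p$ at all scales, and we deduce that small discs carry little mass. In Section \ref{sec:elim}, we make the above picture quantitative. Section \ref{sec:conv} proves Theorem \ref{th:main}, and Section \ref{sec:final} proves the results of the introduction.

\section{Winding inside a disc}\label{sec:exact}

We recall two facts on Brownian motion started at depth $u$ in the strip $\{0<u<W\}$. Let $\Theta$ be its displacement along the strip at the exit time. For $|\sigma|W<\pi$,
\begin{equation}\label{eq:strip}
\E[e^{\sigma\Theta};\text{ exit at depth }W]=\frac{\sin(\sigma u)}{\sin(\sigma W)},
\end{equation}
and symmetrically for the other side. Besides, for all $y$,
\begin{equation}\label{eq:striptail}
\P(\text{the displacement exceeds $y$ at some time up to the exit})\le Ce^{-\pi y/W}.
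\end{equation}

The first lemma says that the tilted law of $J_i$ is the sum of a measure close to a probability and of a small flat tail. The flat tail is what produces the chaos.

\begin{lemma}\label{le:piece}
Assume $h\ge3$. For each inner piece $i$ and each $j\in\Z$,
\[
e^{\beta_hj}\,\P(J_i=j,\,S_i\,|\,\G)=\rho_i(j)+\zeta_i\one_{j\ge0},\qquad\zeta_i=\frac{2\pi^2\kappa_i}{h^2}\big(1+O(h^{-1})\big).
\]
Here $\rho_i\ge0$, $|j|\rho_i(j)\le C$, and uniformly in $b\in[-2\pi^2,1]$,
\begin{equation}\label{eq:rho}
\sum_j\rho_i(j)e^{bj/h}=1+O\Big(\frac{\log h}h\Big).
\end{equation}
\end{lemma}
\begin{proof}
The Poisson kernel of a strip of width $h$, on the side at distance $1$ from the starting point, is
\[P_h(y)=\frac1{2h}\,\frac{\sin(\pi/h)}{\cosh(\pi y/h)-\cos(\pi/h)}.\]
By (M), $\P(J_i=j,S_i|\G)=2\pi\kappa_iP_h(y_i+2\pi j)$. With $x=e^{-\pi y/h}$, let
\[
r(y)=e^{\pi y/h}P_h(y)-\frac{\sin(\pi/h)}h\one_{y\ge0}=\frac{\sin(\pi/h)}h\Big(\frac1{1-2x\cos(\pi/h)+x^2}-\one_{y\ge0}\Big).
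\]
This is non-negative, because $x\le1\le2\cos(\pi/h)$ when $y\ge0$. The decomposition holds with
\[\rho_i(j)=2\pi\kappa_ie^{-\pi y_i/h}\,r(y_i+2\pi j),\qquad\zeta_i=2\pi\kappa_ie^{-\pi y_i/h}\,\frac{\sin(\pi/h)}h.\]
For $|y|\le h$, a Taylor expansion gives
\[r(y)=\frac1{\pi(1+y^2)}\Big(1+O\Big(\frac{1+|y|}h\Big)\Big).\]
By the definition of $\kappa_i$, this range contributes $1+O(\log h/h)$ to \eqref{eq:rho}. We also have $r(y)\le Ch^{-2}e^{-\pi y/h}$ for $y\ge h$, and $r(y)\le Ch^{-2}e^{2\pi y/h}$ for $y\le-h$. These two ranges contribute $O(1/h)$. The bound on $|j|\rho_i(j)$ follows from the same three estimates.
\end{proof}

We turn to the loops contained in an annulus $\{s<u<s+h\}$, with $s\geq 0$. By conformal invariance, the $\ml$-mass of those with index $j\neq0$ can be computed on a flat cylinder. It equals
\begin{equation}\label{eq:annulus}
\int_0^\infty\frac{\d T}T\,\frac{2\pi e^{-2\pi^2j^2/T}}{\sqrt{2\pi T}}\sum_{k\ge1}e^{-\frac{k^2\pi^2T}{2h^2}}=\frac1{|j|}\sum_{k\ge1}e^{-k\beta_h|j|}=\frac1{|j|(e^{\beta_h|j|}-1)},
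\end{equation}
which is a special case of the formula of Wang and Xue \cite{WX}. We will use twice that, for $0\le\beta<\beta_h$,
\begin{equation}\label{eq:logsum}
\sum_{j\ge1}\frac{e^{\beta j}-1}{j(e^{\beta_hj}-1)}\le\sum_{j\ge1}\frac{e^{-(\beta_h-\beta)j}}j=-\log(1-e^{\beta-\beta_h}).
\end{equation}
For $k\ge0$, let $\mathsf b_k(j)$ be the coefficient of $x^j$ in $(1-x)^{-k}$. Thus $\mathsf b_1(j)=\one_{j\ge0}$ and $\mathsf b_k*\mathsf b_{k'}=\mathsf b_{k+k'}$. For $k>0$ and $j\ge0$, we have $\mathsf b_k(j)=\frac{\Gamma(j+k)}{\Gamma(k)\,j!}$.

\begin{lemma}\label{le:hidden}
Assume $h\ge3$, and let $H$ be the sum of the indices of the loops of $\Lc$ contained in $\{s<u<s+h\}$. Then $H$ is distributed as a sum $H_1+H_2$ of independent integer variables such that
\[e^{\beta_hj}\,\P(H_1=j)=(1-e^{-\beta_h})^\lambda\,\mathsf b_\lambda(j),\qquad\E[e^{\beta_hH_2}]=1,\]
and $c\le\E[e^{\beta H_2}]\le C$ for $\beta\in[-\frac12\beta_h,\frac32\beta_h]$. In particular, for $0\le\beta<\beta_h$,
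\begin{equation}\label{eq:mgf}
\E[e^{\beta H}]\le C\Big(\frac{\beta_h}{\beta_h-\beta}\Big)^\lambda.
\end{equation}
\end{lemma}
\begin{proof}
The variable $H$ is compound Poisson, and its L\'evy measure is $\lambda$ times \eqref{eq:annulus}. Let $H_1$ correspond to the terms with $k=1$ and $j>0$. It is negative binomial, with the stated law. With $x=e^{-\beta_h}$, the other terms give
\[
\E[e^{\beta H_2}]^{1/\lambda}=\prod_{k\ge2}\frac{1-x^k}{1-x^ke^\beta}\prod_{k\ge1}\frac{1-x^k}{1-x^ke^{-\beta}}
=\frac{1-x}{1-xe^{-\beta}}\prod_{k\ge2}\Big(1-\frac{\sinh^2(\beta/2)}{\sinh^2(k\beta_h/2)}\Big)^{-1}.
\]
At $\beta=\beta_h$, the first expression telescopes to $1$. In the stated range of $\beta$, the prefactor in the second expression lies in $[\frac25,2]$, and the ratios of squares are at most $9/(4k^2)$. Finally, \eqref{eq:mgf} follows from $\E[e^{\beta H_1}]=\big(\frac{1-x}{1-xe^\beta}\big)^\lambda$ and the concavity of $y\mapsto1-e^{-y}$.
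\end{proof}

\section{$L^p$ bounds}\label{sec:lp}

\subsection{Bounds at one point}
In this subsection, $\Gamma$ is a single path or the soup. We fix $1<p<q$. For $s_0\le s\le\tau/q$, we use the tilt
\[\beta=2\pi\omega=\frac{2\pi^2}{h+qs}=\frac{2\pi^2}{\tau+(q-1)s}.\]
In this range $h\ge(q-1)s$, so that
\begin{equation}\label{eq:margin}
p\omega s<q\omega s\le\frac{q}{2q-1}\,\pi<\pi.
\end{equation}
For the path, let $V=\E[e^{\beta\theta_X(z)}\one_{S_X}|\G]$. For the soup, let $V$ be the product, over the visible loops, of the variables $V_\gamma=\E[\exp(\beta\theta_\gamma(z)\one_{S_\gamma})|\G]$.

\begin{lemma}\label{le:chain}
There exist $\eta,s_0,C>0$ such that, for $s_0\le s\le\tau/q$,
\[\E\big[(1+V^p)\,e^{\eta L/s}\big]\le s^C.\]
\end{lemma}
\begin{proof}
We first estimate the weight of one cycle, made of an inner piece and an outer arc.

\diams Let $\psi(y_i)=\E[e^{\omega Y_i}\one_{S_i}|\G]$. Since $\beta_h-\beta=\frac{2\pi^2qs}{h(h+qs)}$, we have
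\begin{equation}\label{eq:flat}
\frac{\zeta_i}{\beta_h-\beta}\le\frac Cs.
\end{equation}
Lemma \ref{le:piece} then gives $\psi=1+O(\log s/s)$ uniformly. By \eqref{eq:strip}, the mean of $\psi$ under $\bar P$ is
\[\bar\psi=\frac{\sin(\omega(h-1))}{\sin(\omega h)}=\frac{\sin(\omega(qs+1))}{\sin(\omega qs)}.\]
Let $\mathsf B=\int_0^{2\pi}\psi^p\bar P$ and $g(x)=x\cot x$. We expand $\psi^p$ to second order around $\bar\psi$ and use \eqref{eq:margin}. This yields
\[\log\mathsf B=\frac{p}{qs}\,g(q\omega s)+O\Big(\frac{\log^2s}{s^2}\Big).\]

\diams Let $\sigma=p\omega\pm\eta/s$. For $\eta$ small and $s_0$ large, $|\sigma|(s+1)\le\pi-c$. By \eqref{eq:strip}, an outer arc from depth $s$ to depth $s+1$, weighted by $e^{\sigma\Theta}$, has mass
\[\mathsf A=\frac{\sin(\sigma s)}{\sin(\sigma(s+1))},\qquad\log\mathsf A=-\frac1s\,g(p\omega s)+O\Big(\frac\eta s+\frac1{s^2}\Big).\]
For $0<qx<\pi$, we have
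\[g(px)-\frac pq\,g(qx)=px\int_{px}^{qx}\frac{\d v}{\sin^2v}\ge1-\frac pq.\]
Hence, for $\eta$ small and $s_0$ large,
\begin{equation}\label{eq:cycle}
\mathsf A\,\mathsf B\,e^{2\eta/s}\le e^{-c/s}.
\end{equation}
The same bound holds in the untilted case, where $\omega$ is replaced by $0$ and $\psi$ by $1$, because $g(0)=1$. Below we only write the tilted case. The untilted one gives the bound on $\E[e^{\eta L/s}]$.

\diams Consider the path, and write $N=N_X$. By \eqref{eq:split},
\begin{equation}\label{eq:weight}
V^pe^{\eta L/s}\le C\sum_{\sigma=p\omega\pm\eta/s}e^{\sigma\Theta^o}e^{2\eta N/s}\prod_i\psi(y_i)^p.
\end{equation}
We apply the strong Markov property and rotation invariance at the ends of the successive arcs and pieces. The first and last outer arcs contribute bounded factors, by \eqref{eq:strip}. On $\{N=k\}$, the expectation of \eqref{eq:weight} is therefore at most $Ce^{-ck/s}$, by \eqref{eq:cycle}. The sum over $k$ is at most $Cs$.

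\diams Consider the soup. By the exponential formula, it suffices to prove that
\[\int_{\gamma\text{ visible}}\big(V_\gamma^pe^{\eta L_\gamma/s}-1\big)\,\ml({\rm d}\gamma)\le C\log s.\]
A visible loop with $N_\gamma=0$ stays in $\{0<u<s+1\}$, and the integrand is at most $e^{(p\beta+\eta/s)|\theta_\gamma(z)|}-1$. By \eqref{eq:margin}, $p\beta+\eta/s\le\beta_{s+1}-c/s$. By \eqref{eq:annulus} and \eqref{eq:logsum}, these loops contribute at most $C\log s$.

For $N_\gamma=k\ge1$, we have $V_\gamma\le1+e^{\omega\Theta^o_\gamma}\prod_{i\in\gamma}\psi(y_i)$. The integrand is thus bounded by a constant times the sum of the right-hand side of \eqref{eq:weight} and of its untilted version. By (C) and rotation invariance, each term integrates to $\frac{2\pi}ke^{2\eta k/s}$ times the density at $0$ of a convolution of $2k$ measures on $\R/2\pi\Z$. Of these measures, $k$ have mass $\mathsf A$, and $k$ have mass $\mathsf B$ and the bounded density $\psi^p\bar P$. The integral is therefore at most $Ck^{-1}e^{-ck/s}$, and the sum over $k$ is at most $C\log s$.
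\end{proof}

\begin{proposition}\label{prop:point}
Let $1<p<q$, and let $\alpha$ range over a compact subset of $(0,\infty)$. For $t$ large enough and all $s\ge s_0$,
\[\|Z_s\|_p\le s^Ce^{(q-1)\alpha s},\qquad\E[w(z)]\le C,\qquad\|w(z)\|_p\le t^Ce^{(1-1/p)\alpha t}.\]
\end{proposition}
\begin{proof}
Assume first that $s\le\tau/q$. Write $\theta$ for $\theta_X(z)$ or $\theta_\epsilon(z)$. Multiply $\P(\cdot|\G)$ by $e^{\beta\theta}$, and also by $\one_{S_X}$ in the case of a path. Let $W$ be the total mass of this measure, and let $\tilde\P$ be the normalised measure. By (M) and \eqref{eq:mgf},
\[\P(E(z)|\G)=e^{-\beta n}\,W\,\tilde\P(\theta=n),\qquad W\le Ct^\lambda V.\]
Bounding the last probability by $1$ would lose a factor $t^2$. We claim that
\begin{equation}\label{eq:local}
\tilde\P(\theta=n)\le C(1+L)/n.
\end{equation}

To prove this, condition further on the set of visible curves which avoid $O_\epsilon(z)$. Then $\theta$ is the sum of a constant, bounded by $L$, and of independent variables. These are the $J_i$ of those curves and, for the soup, the variables $H_1,H_2$ of Lemma \ref{le:hidden}.

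Let $\xi$ be one of these variables, other than $H_2$. Then $\sup_{j\ge1}j\,\tilde\P(\xi=j)\le C$. For $J_i$, this follows from Lemma \ref{le:piece} and \eqref{eq:flat}. For $H_1$, it follows from $j\,\mathsf b_\lambda(j)(1-x)^\lambda x^j\le C$, valid for all $x\in(0,1)$. By independence,
\[\tilde\E[\xi_+;\theta=n]=\sum_{j\ge1}j\,\tilde\P(\xi=j)\,\tilde\P(\theta-\xi=n-j)\le C.\]
There are at most $1+L$ such variables. On $\{\theta=n,H_2\le n/2\}$ we have $L+\sum_\xi\xi_+\ge n/2$, so this event has probability at most $C(1+L)/n$. By Lemma \ref{le:hidden}, $\tilde\P(H_2>n/2)\le Ce^{-n/(2h)}$. This is at most $C/n$, since $n\ge ct^2$. The claim follows.

By convexity of $x\mapsto1/x$, we have $2\pi^2n/t-\beta n\le\alpha((q-1)s+\log R_z)$. With \eqref{eq:local}, we obtain
\[Z_s\le Ce^{(q-1)\alpha s}(1+L)V,\]
and Lemma \ref{le:chain} gives the first bound for $s\le\tau/q$. Taking $s=s_0$ gives the second bound. The third one follows from $\E[w^p]\le\|w\|_\infty^{p-1}\E[w]$. Finally, for $s>\tau/q$, we use $\|Z_s\|_p\le\|w\|_p$, together with $t\le qs+C$ and $q(1-1/p)\le q-1$.
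\end{proof}

\subsection{Mass of a small disc}
We return to general $d$, with $a<2$ and tuned parameters. Fix $p\in(1,2/a)$ and $\chi$ such that
\[(p-1)a<\chi<2(p-1)/p.\]
For several paths, $w$ and $Z_s$ are products of independent factors. Proposition \ref{prop:point}, with $q$ close to $p$, thus gives in all cases, for $t$ large,
\begin{equation}\label{eq:three}
\|Z_s\|_p\le Ce^{\chi s},\qquad\E[w(z)]\le C,\qquad\|w(z)\|_p\le Ce^{\chi t}.
\end{equation}

\begin{proposition}\label{prop:disc}
For $t$ large enough and every disc $B$ of radius $r\le1$,
\[\|\mu_{\mathbf n,t}(B\cap\Lambda)\|_p\le Cr^{2-\chi}.\]
\end{proposition}
\begin{proof}
Let $\mu$ be the restriction of $\mu_{\mathbf n,t}$ to $\Lambda$. For an integer $k\ge0$, let $m_k$ be the supremum of $\|\mu(B)\|_p$ over the discs of radius $e^{-k}$. Set $m=\sup_ke^{(2-\chi)k}m_k$. This is finite because $w$ is bounded, and we want to bound it uniformly.

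Let $c_0$ be a large constant and $T=\lfloor t-c_0\rfloor$. For $k>T$, Minkowski's inequality and \eqref{eq:three} give $m_k\le Ce^{-(2-\chi)k}$. We also have $m_0\le Cm_1$. Let now $B$ have radius $e^{-k}$, with $1\le k\le T$, and write
\[\E[\mu(B)^p]=\int_{B\cap\Lambda}\E[w(z)\,\mu(B)^{p-1}]\d z.\]
For $z\in B\cap\Lambda$, we cover $B$ by the annuli $A_j=B(z,e^{-j})\setminus B(z,e^{-j-1})$ with $k-1\le j\le T$, and by the disc $A_{T+1}=B(z,e^{-T-1})$. For $j\le T$, property (L) shows that $\mu(A_j)$ is $\G_{z,j+c_0}$-measurable. By H\"older's inequality,
\[\E[w(z)\mu(A_j)^{p-1}]=\E[Z_{j+c_0}\,\mu(A_j)^{p-1}]\le Ce^{\chi j}m_j^{p-1}.\]
The same upper bound holds for $j=T+1$, by the last estimate in \eqref{eq:three}.

For any $\delta>0$ and non-negative numbers $(x_j)_{j\geq k-1}$, we have $(\sum_jx_j)^{p-1}\le C_\delta\sum_je^{\delta(j-k)}x_j^{p-1}$. Taking $\delta<2(p-1)-p\chi$, we get
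\[m_k^p\le Ce^{-2k}\,m^{p-1}\sum_{j\ge k-1}e^{\delta(j-k)}e^{(p\chi-2(p-1))j}\le Ce^{-p(2-\chi)k}\,m^{p-1}.\]
Therefore $m^p\le C+Cm^{p-1}$, and $m\le C$.
\end{proof}

This proves the second assertion of Theorem \ref{th:main}.

\section{From the index $n$ to the thickness}\label{sec:elim}

Let $\Sigma_k=\sum_{|I|=k}\prod_{i\in I}\kappa_i$, where $I$ ranges over the sets of inner pieces. For one path or for the soup, we define
\[
M_s=R_z^a\,e^{-as}\sum_{k\ge0}\frac{a^{k+\lambda-1}}{\Gamma(k+\lambda)}\,\Sigma_k,
\]
with $1/\Gamma(0)=0$. For $d$ paths, $M_s$ is the product of these expressions, with thicknesses $a_1,\dots,a_d$. This variable involves neither $n$ nor $t$. We first show that it approximates $Z_s$, and then that it describes a thick point.

\begin{proposition}\label{prop:elim}
Let $(\mathbf n,t)$ be tuned, with $t$ large enough, and let $s_0\le s\le3\log^2t$. On the event $\{L\le\log^7t\}$,
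\[|Z_s-M_s|\le Ct^{-3/10}M_s.\]
\end{proposition}
\begin{proof}
It suffices to treat $d=1$. We write $x\approx y$ when $x=y(1+O(t^{-1}\log^Ct))$. Let $\Pi(m)$ be $e^{\beta_hm}$ times the conditional probability, given $\G$, of the event $E(z)$ at level $m$. Since $h=t+\log R_z-s$,
\begin{equation}\label{eq:ZPi}
Z_s\approx\frac{t^{2-\lambda}}{2\pi^2}\,R_z^\alpha e^{-\alpha s}\,\Pi(n).
\end{equation}

\diams By (M), $\Pi$ is a convolution. By Lemma \ref{le:piece}, a visible curve $\gamma$ contributes the factor
\[k_\gamma\delta_0+e^{\beta_h\theta^o_\gamma}\,\delta_{\theta_\gamma^o}*\mathop{\ast}_{i\in\gamma}(\rho_i+\zeta_i\mathsf b_1).\]
Here $k_\gamma=0$ for a path. For a loop, $k_\gamma=1-\P(S_\gamma|\G)$, which is $O(N_\gamma\log h/h)$ by \eqref{eq:rho} with $b=-2\pi^2$. The hidden loops contribute $(1-e^{-\beta_h})^\lambda\mathsf b_\lambda$, convolved with the tilted law of $H_2$.

We expand the product according to the set $I$ of pieces for which the term $\zeta_i\mathsf b_1$ is chosen:
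\[\Pi=(1-e^{-\beta_h})^\lambda\sum_I\Big(\prod_{i\in I}\zeta_i\Big)\ \rho_I*\mathsf b_{|I|+\lambda}.\]
The positive measure $\rho_I$ is the convolution of the remaining factors. For $b\in\{-1,0,1\}$, the one which comes from $\gamma$ integrates $e^{bj/h}$ to $\exp(O(L_\gamma\log h/h))$, by \eqref{eq:rho}. With Lemma \ref{le:hidden}, we obtain, uniformly in $I$,
\begin{equation}\label{eq:rhoI}
\sum_j\rho_I(j)\approx1,\qquad\sum_j\rho_I(j)e^{|j|/h}\le C.
\end{equation}

\diams Let $k=|I|+\lambda\le\log^7t+\lambda$, and assume $k>0$. Recall that $n$ is of order $t^2$. For $|j|\le t\log^2t$, we have $\mathsf b_k(n-j)\approx n^{k-1}/\Gamma(k)$. For all $j$,
\[\mathsf b_k(n-j)\le Cn\,e^{|j|/(2h)}\,\frac{n^{k-1}}{\Gamma(k)}.\]
Indeed, $\Gamma(m+k)/m!$ is at most $(m+k)^{k-1}$ if $k\ge1$, and at most $\Gamma(\lambda)$ if $k=\lambda<1$. By \eqref{eq:rhoI}, the range $|j|>t\log^2t$ has a relative contribution at most $Cne^{-c\log^2t}$. Hence
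\[\rho_I*\mathsf b_k(n)\approx n^{k-1}/\Gamma(k).\]

The case $k=0$ only occurs for a path, with $I=\emptyset$. The corresponding term is $\rho_\emptyset(n)\le Ce^{-n/h}$. It vanishes if there is no inner piece, since $|\theta^o_X|<n$. Otherwise it is negligible compared with any term with $|I|=1$, which is at least $ct^{-2}$.

\diams All the terms are non-negative, so the relative errors are preserved by summation. Using $\prod_{i\in I}\zeta_i\approx(2\pi^2/t^2)^{|I|}\prod_{i\in I}\kappa_i$ and $1-e^{-\beta_h}\approx2\pi^2/t$, we find
\[\Pi(n)\approx\frac{2\pi^2}{t^{2-\lambda}}\sum_{k\geq 0}\frac{\alpha^{k+\lambda-1}}{\Gamma(k+\lambda)}\,\Sigma_k.\]
We insert this in \eqref{eq:ZPi}. Replacing $\alpha$ by $a$ costs a factor $1+O(t^{-1/3}\log^7t)$.
\end{proof}

\begin{lemma}\label{le:density}
The image of $\Q_z$ by the skeleton map has density $M_s$ with respect to the law of the skeleton of $\Gamma$.
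\end{lemma}
\begin{proof}
Again we may take $d=1$. Write $U=U_{z,s}$ and $K=K_{z,s}$. We start with two observations.

First, let $y\notin U$ and $N\geq 1$. Consider a path under the measure $G(y,z)\P^{y,z}$, restricted to the event that it ends during its $N$-th inner piece. Up to the beginning of this piece, it is distributed as an ordinary Brownian motion from $y$, on the event that the latter has an $N$-th inner piece. Indeed, the Doob transform gives as a density the Green function of $U$ with pole $z$, evaluated on $\partial K$. This function is $u-s$, so the density is $1$.

Secondly, a Brownian motion from $z$ leaves $U$ at a uniform angle. Let $\nu_{z,s}$ be the restriction of $\nu_z$ to the loops which leave $U$. It has mass $s$, its first exit point $y$ has a uniform angle, and the rest of the loop has law $\P^{y,z}$ \cite[Lemma 2.3]{AHS}. Note that $s=G(y,z)$.

Call an inner piece \emph{marked} if it visits $z$. In a concatenation of such paths, the skeleton is therefore generated as for an ordinary Brownian motion, with one exception. A marked piece $i$ has an angle $y_i$ with density $\frac1{2\pi}$ instead of $\bar P$, which contributes a factor $\kappa_i$. Excursions from $z$ which stay in $U$ do not affect the skeleton.

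\diams For a path, it follows that the concatenation of $G(x,z)\P^{x,z}$, of $\nu_{z,s}^{\otimes(k-1)}$ and of a Brownian motion from $z$ has a skeleton with density $\Sigma_k$. The sequence of excursions of $\Xi_a^z$ which leave $U$ has law $\sum_{k\ge1}e^{-as}\frac{a^{k-1}}{(k-1)!}\nu_{z,s}^{\otimes(k-1)}$. This gives $M_s$.

\diams For a single loop, we use (C) and place the root at a marked piece. We find that the cyclic concatenation of $\frac1k\nu_{z,s}^{\otimes k}$ and the measure $\Sigma_k(\gamma)\ml({\rm d}\gamma)$ have the same image by the skeleton map. By the multivariate Mecke formula, weighting the skeleton of $\Lc$ by $\Sigma_k$ is then the same as adding to $\Lc$ loops distributed according to
\begin{equation}\label{eq:cycles}
\sum_{m\ge0}\frac{\lambda^m}{m!}\sum_{\substack{k_1+\dots+k_m=k\\k_l\ge1}}\ \bigotimes_{l=1}^m\frac{\nu_{z,s}^{\otimes k_l}}{k_l}\ =\ \frac1{k!}\sum_{\varsigma\in\mathfrak S_k}\lambda^{{\rm cyc}(\varsigma)}\,\nu_{z,s}^{\otimes k}.
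\end{equation}
On the right, the $k$ excursions are concatenated along the ${\rm cyc}(\varsigma)$ cycles of the permutation $\varsigma$.

Consider now the loops $\Xi^z_{v_l}$ in the definition of $\Q_z$. Their total number $k$ of excursions which leave $U$ is Poisson with mean $as$. These excursions are independent with law $\nu_{z,s}/s$. Each one belongs to the $l$-th loop with probability $v_l/a$, and their order within a loop is uniform. By the Ewens sampling formula \cite{Pitman}, they are arranged along $\varsigma$ with probability $\lambda^{{\rm cyc}(\varsigma)}\Gamma(\lambda)/\Gamma(k+\lambda)$. After multiplication by the mass $R_z^aa^{\lambda-1}/\Gamma(\lambda)$, we obtain \eqref{eq:cycles} with the coefficient $R_z^ae^{-as}a^{k+\lambda-1}/\Gamma(k+\lambda)$. This gives $M_s$.
\end{proof}

\section{Convergence of the measures}\label{sec:conv}

In this section we prove \eqref{eq:main}. Let $(\mathbf n,t)$ and $(\mathbf n',t')$ be tuned, with $t'\ge t$ and $t$ large. We write $\mu,\mu'$ for the two measures, and $Z_s,Z'_s$ for the two conditional weights. We fix $p\in(1,2]$ with $p<2/a$, and $\chi$ as in Proposition \ref{prop:disc}.

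\subsection{Averaging the small scales}
Let $r=e^{-\log^2t}$. Consider the squares $Q$ of the grid $r\Z^2$ which meet $\Lambda$. Inside each of them, place concentric squares $U_Q\supset K_Q\supset Q'$, with respective sides $r-r^2$, $r-2r^2$ and $r-4r^2$. Let $\F$ be generated by the skeleton associated with $\bigcup_QU_Q$ and $\bigcup_QK_Q$. We set
\[f_r=f\sum_Q\one_{Q'},\qquad\bar\mu=\E[\mu(f_r)|\F],\qquad\bar\mu'=\E[\mu'(f_r)|\F].\]

By \eqref{eq:three}, $\E[\mu(f-f_r)]\le Cr$. For $z\in Q'\cap\Lambda$, we have $O_\epsilon(z)\subset K_Q$. By (M) and (L), the variables $\mu(f\one_{Q'})$ are therefore independent given $\F$. We apply conditionally the von Bahr--Esseen inequality \cite{vBE}, which states that $\E|\sum\xi_Q|^p\le2\sum\E|\xi_Q|^p$ for independent centred variables. With Proposition \ref{prop:disc},
\[\E\big[|\mu(f_r)-\bar\mu|^p\big]\le C\sum_Q\E[\mu(Q\cap\Lambda)^p]\le Cr^{p(2-\chi)-2}.\]
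The exponent is positive. The same argument applies to $\mu'$, so that
\begin{equation}\label{eq:noise}
\E|\mu(f)-\bar\mu|+\E|\mu'(f)-\bar\mu'|\le Ce^{-c\log^2t}.
\end{equation}

\subsection{Comparison of two levels}
Let $s=3\log^2t$. For $z\in Q'\cap\Lambda$, the closure of $U_{z,s}$ lies in the interior of $K_Q$. Hence $\F\subset\G_{z,s}$.

On $\{L\le\log^7t\}$, Proposition \ref{prop:elim} applies to both sets of parameters, with the same $M_s$. It gives $|Z_s-Z_s'|\le t^{-1/4}Z_s'$. By Lemma \ref{le:chain}, the complementary event has probability at most $Ce^{-c\log^5t}$. By \eqref{eq:three} and H\"older's inequality, the expectation of $Z_s+Z_s'$ on that event is at most $Ce^{-\log^2t}$.

Integrating against $f_r(z)\d z$, we obtain, for every $A\in\F$,
\[\big|\E[(\bar\mu-\bar\mu')\one_A]\big|\le t^{-1/4}\,\E[\bar\mu'\one_A]+Ce^{-\log^2t}.\]
We apply this to the two events $\{\pm(\bar\mu-\bar\mu')>t^{-1/4}\bar\mu'\}$. With \eqref{eq:noise}, we get
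\begin{equation}\label{eq:cauchy}
\E\Big[\Big(|\mu(f)-\mu'(f)|-t^{-1/4}\mu'(f)\Big)_+\Big]\le Ce^{-c\log^2t}.
\end{equation}
Since $\E[\mu'(f)]\le C$, the family $\mu_{\mathbf n,t}(f)$ is Cauchy in $L^1$. This holds for every $\Lambda$ and $f$, so the limits define a random Radon measure $\M'$ on $D^*$. Letting $t'\to\infty$ in \eqref{eq:cauchy} gives \eqref{eq:main}, with $\M'$ in place of $\M$.

\subsection{Identification of the limit}
We give configurations the usual distance. Two of them are within $\delta$ when their curves can be matched, except possibly for loops of diameter at most $\delta$, so that matched curves are within uniform distance $\delta$ after reparametrisation. Let $F$ be bounded and Lipschitz for this distance.

Fix $z\in\Lambda$ and $s\ge s_0$. The variable $L$ is finite and does not depend on $t$. By Proposition \ref{prop:elim}, $Z_s\to M_s$ almost surely, and by \eqref{eq:three} the convergence holds in $L^1$. The skeleton determines the configuration within a distance $Ce^{-s}$, so $F$ differs from a function of the skeleton by at most $Ce^{-s}$. By Lemma \ref{le:density},
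\[\limsup_{t\to\infty}\big|\E[w(z)F(\Gamma)]-\Q_z[F]\big|\le Ce^{-s}.\]
We let $s\to\infty$ and integrate in $z$. By dominated convergence,
\[\E[\M'(f)F(\Gamma)]=\int f(z)\,\Q_z[F]\d z.\]
By the monotone class theorem, $\M'$ satisfies \eqref{eq:palm} for all non-negative measurable functions.

The measure $\M'$ is a function of $\Gamma$. In the case of the soup, each variable $\mu_{n,t}(f)$ depends only on the ranges and on the winding functions of the loops. These do not change when the excursions of a loop away from any point are reordered, so $\M'$ is measurable with respect to admissible functions. The characterisations of Section \ref{sec:chaos} give $\M'=\M$ almost surely. Theorem \ref{th:main} is proved. \qed

\section{Proofs of the main results}\label{sec:final}

\subsection{Brownian motions}
\begin{proof}[Proof of Theorem \ref{th:path}]
Let $\A$ be the joint winding set, and let $c_n$ be the normalising constant in the statement. It suffices to treat one function $f\geq 0$ supported in $\Lambda$, since countably many such functions determine the convergence. We first replace $\Delta(z)$ by $\tilde\Delta(z)$, the minimum of $R_z|\phi_z|$ on the ranges of the paths. We have
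\[\tilde\Delta(z)^a\,\one_\A(z)=\int_\R ae^{-at}\,\one_{\{z\in\A,\ \tilde\Delta(z)>e^{-t}\}}\d t.\]
Let $t_n=\pi\sqrt{2n/a}$, so that $at+2\pi^2n/t=2at_n+a(t-t_n)^2/t$. We split the integral according to whether $t$ belongs to $I_n=[t_n-t_n^{2/3},t_n+t_n^{2/3}]$.

\diams The indicator vanishes for $\tau\le0$. For $\tau>0$, \eqref{eq:striptail} and the independence of the paths give
\begin{equation}\label{eq:rough}
\P(z\in\A,\ \tilde\Delta(z)>e^{-t})\le Ce^{-2\pi^2(n-C)/\tau}.
\end{equation}
After multiplication by $c_n$, the contribution of $\R\setminus I_n$ thus has expectation at most $C\exp(-ct_n^{1/3})$. This is summable in $n$.

\diams The contribution of $I_n$, multiplied by $c_n$ and integrated against $f$, is
\[\int_{I_n}g_n(t)\,\mu_{\mathbf n,t}(f)\d t,\qquad g_n(t)=c_n\,a\Big(\frac{2\pi^2}{t^2}\Big)^de^{-at-2\pi^2n/t}.\]
By Laplace's method,
\[\int_{I_n}g_n(t)\d t\sim c_n\,(a/n)^d\sqrt{\pi at_n}\;e^{-2at_n}=1.\]
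For a suitable $C_0$, the pair $(\mathbf n,t)$ is tuned for all $t\in I_n$. By \eqref{eq:main}, the contribution of $I_n$ differs from $\M(f)$ by at most $o(1)\M(f)+\mathcal E_n$, where the $o(1)$ is deterministic, $\mathcal E_n\geq 0$ and $\E[\mathcal E_n]\le Ce^{-c\log^2n}$. This is also summable. The convergence follows for $\tilde\Delta$, almost surely and in $L^1$.

\diams Uniformly on $\Lambda$, we have $\Delta^a=\tilde\Delta^a(1+O(\tilde\Delta))$. By \eqref{eq:rough}, the points with $\tilde\Delta>1/n$ contribute at most $Cc_ne^{-cn/\log n}$ in expectation, which is summable. On the other points, $\Delta^a=\tilde\Delta^a(1+O(1/n))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:radius}]
Let $t=\pi\sqrt{2n/a}$ and $\epsilon=e^{-t}$.

If $a<2$, then $\mu_{n,t}\to\M^X_a$ almost surely, by \eqref{eq:main}. The limit is almost surely non-zero \cite{AHS,Jego1}. Hence $r_n\ge\epsilon/2$ for all large $n$.

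Assume $a>2$. For $n\ge1$, the set $\A_n^X$ lies in the convex hull of $D$. Take an $\epsilon/2$-net of this hull with $C\epsilon^{-2}$ points. If $r_n>\epsilon$, there is a point $z_0$ of the net such that $X$ stays in $B(z_0,C)\setminus B(z_0,\epsilon/2)$ and turns around $z_0$ by an angle at least $2\pi n-C$. By \eqref{eq:striptail}, this has probability at most $Ce^{(2-a)t}$, which is summable in $n$. Hence $r_n\le\epsilon$ for all large $n$.

We conclude by letting $a$ tend to $2$ from both sides.
\end{proof}

\subsection{Loop soups}
\begin{proof}[Proof of Theorem \ref{th:soup}]
The measure in the statement is $\mu_{n,t}$ with $t=\pi\sqrt{2n/a}$. The right-hand side of \eqref{eq:main} is summable in $n$, which gives almost sure convergence. For $p<p'<2/a$, boundedness in $L^{p'}$ gives convergence in $L^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exp}]
Let $\beta=2\pi^2/(t+b)$, and let $f\geq 0$ be continuous and supported in $\Lambda$. For $a\in\R$, set $n(a)=\lfloor at^2/(2\pi^2)\rfloor$ and $\alpha(a)=2\pi^2n(a)/t^2$. Decomposing over the level sets gives the identity
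\[t^{-\lambda}\int f(z)\,e^{\beta\theta_\epsilon(z)}\d z=\int_\R e^{-\alpha(a)\frac{bt}{t+b}}\,\mu_{n(a),t}(f)\d a.\]
We fix a small $\delta>0$ and split the last integral in four parts.

\diams For $a\in[\delta,2)$, the integrand converges in $L^1$ to $2^\lambda e^{-ab}\M_a^\Lc(f)$, by Theorem \ref{th:main}. Its expectation is bounded uniformly, by Proposition \ref{prop:point}. This part thus converges in $L^1$ to $2^\lambda\int_\delta^2e^{-ab}\M_a^\Lc(f)\d a$, understood as an $L^1$-valued integral. Since $\E[\M_a^\Lc(f)]\le Ca^{\lambda-1}$, extending this integral to $(0,2)$ changes it by $O(\delta^\lambda)$ in $L^1$.

\diams The part $a\in[2,2+\delta]$ has expectation $O(\delta)$, again by Proposition \ref{prop:point}.

\diams The part $a<\delta$ only involves levels at most $m=\delta t^2/(2\pi^2)$. We have $e^{\beta\theta}\one_{\theta\le m}\le e^{1+(\beta-1/m)\theta}$, and
\[\beta_\tau-(\beta-1/m)=2\pi^2t^{-2}\big(\delta^{-1}+O(1)\big).\]
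By \eqref{eq:mgf}, applied with $s=0$ and $h=\tau$, this part has expectation $O(\delta^\lambda)$ for $t$ large.

\diams We show that the part $a>2+\delta$ vanishes with probability tending to $1$. Take an $\epsilon/4$-net of $\Lambda$ with $C\epsilon^{-2}$ points. If $z_0$ is in the net and $|z-z_0|\le\epsilon/4$, then $O_{\epsilon/4}(z_0)\subset O_\epsilon(z)$. Therefore
\[\theta_\epsilon(z)\le\theta^+(z_0):=\sum_{\gamma:\ \gamma\cap O_{\epsilon/4}(z_0)=\emptyset}\big(\theta_\gamma(z_0)\big)_+.\]
Let $h=t+\log(4R_{z_0})$ and $\beta'=\beta_h-t^{-2}$. By \eqref{eq:annulus} and \eqref{eq:logsum}, $\E[e^{\beta'\theta^+(z_0)}]\le t^C$. A union bound gives
\[\P\Big(\sup_\Lambda\theta_\epsilon\ge n(2+\delta)\Big)\le t^Ce^{-\delta t}.\]

It remains to let $t\to\infty$ and then $\delta\to0$.
\end{proof}

The last bound also shows that, for $a>2$, the level sets of Theorem \ref{th:soup} eventually miss every compact subset of $D$.

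\begin{remark}\label{rem:euclid}
The almost sure and $L^1$ convergences in Theorem \ref{th:soup} remain true if $O_\epsilon(z)$ is replaced by $B(z,\epsilon)$. Indeed, both sets lie between $O_{\epsilon_-}(z)$ and $O_{\epsilon_+}(z)$, where $\epsilon_\pm=\epsilon\pm C\epsilon^2$. Let $T$ be the sum of $|\theta_\gamma(z)|$ over the loops which avoid $O_{\epsilon_-}(z)$ and meet $O_{\epsilon_+}(z)$. It is independent of $\theta_{\epsilon_+}(z)$.

With $\beta=\beta_\tau-t^{-2}$, the two indicator functions differ by at most $\one_{T\neq0}\exp(\beta(\theta_{\epsilon_+}(z)+T-n))$. Differentiating \eqref{eq:annulus} in $h$ gives $\E[e^{\beta T};T\ne0]\le Ct^2\epsilon$. By \eqref{eq:mgf}, the two versions of $w(z)$ therefore differ by at most $t^C\epsilon$ in $L^1$. This is summable along the sequence $\epsilon_n$.
\end{remark}

\end{document}
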